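\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The endpoint div-curl lemma and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the closed forms whose wedge product with closed $\cH^1$ forms lies in $\cH^{\log}$: they are the exponentially integrable ones. Conversely, every element of $\cH^{\log}(\bR^n)$ is a sum of $2n(n+2)$ such products, and a single product in the middle degrees when $n$ is large. We also find all rearrangement invariant div-curl lemmas, and prove that Hardy spaces of closed forms interpolate with bounded closed forms by the real method.
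\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$ and $s:=\frac n{n+1}$. Coifman, Lions, Meyer and Semmes \cite{CLMS} gave the div-curl lemma of Murat and Tartar the following quantitative form. If $F\in\cH^p$ is curl free and $G\in\cH^q$ is divergence free, with $p,q$ finite and $\frac1r=\frac1p+\frac1q<\frac1s$, then $F\cdot G$ lies in the Hardy space $\cH^r$.

For $p=1$, one may also take $G$ bounded \cite{ART}. Bonami, Feuto and Grellier \cite{BFG} went beyond bounded fields: for $G$ of $BMO$ type, the product lies in a weighted Hardy-Orlicz space. Bonami, Grellier and Ky \cite{BGK} replaced that space by the smaller Hardy space $\cH^{\log}$ associated with
\[
\vartheta(x,t):=\frac{t}{\log(e+|x|)+\log(e+t)}.
\]
See \cite{ZF} for recent variants.

The model for these results is the product of holomorphic functions in a half-plane. There the estimate has an exact converse: each holomorphic function in $\cH^{\log}$ is a product \cite{BK}, see also \cite{BIJZ}. For closed forms, Bonami, Feuto, Grellier and Ky \cite{BFGK} obtained a weak factorization by infinite series. As $\cH^{\log}$ is not locally convex, such series do not characterize it.

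We obtain an exact statement by enlarging $BMO$. Let $\Exp$ be the space given by the norm
\[
\|G\|_{\Exp}:=\inf\Big\{\lambda>0:\int_{\bR^n}\frac{e^{|G(x)|/\lambda}-1}{(e+|x|)^{n+1}}\,dx\leq1\Big\}.
\]
It contains $BMO$, by the John-Nirenberg inequality, but puts no condition on oscillations. For instance, it contains the divergence free field $(0,\mathbf 1_{x_1>0}\log x_1)$ in the plane.

\begin{thm}\label{intro}
\begin{enumerate}
\item[(i)] If $F\in\cH^1$ is curl free and $G\in\Exp$ is divergence free, then $\|F\cdot G\|_{\cH^{\log}}\leq C\|F\|_{\cH^1}\|G\|_{\Exp}$.
\item[(ii)] Every locally integrable divergence free field $G$ for which $F\mapsto F\cdot G$ is bounded between these spaces belongs to $\Exp$.
\item[(iii)] Every $h\in\cH^{\log}$ is a sum of $2n(n+2)$ products $F_\nu\cdot G_\nu$ as in {\rm (i)}, with $\sum_\nu\|F_\nu\|_{\cH^1}\|G_\nu\|_{\Exp}\leq C\|h\|_{\cH^{\log}}$.
\end{enumerate}
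\end{thm}

We prove this for closed forms of any complementary degrees $\ell$ and $n-\ell$, with $1\leq\ell\leq n-1$. \emph{One product is enough} in (iii) whenever
\begin{equation}\label{middle}
\binom{n-2}{\ell-1}\geq n^2(n+1)(n+2).
\end{equation}
This holds for $n=24$ and $\ell=12$, and for all $6\leq\ell\leq n-6$ when $n$ is large. In these degrees the holomorphic factorization theorem has an exact real counterpart.

The main step is a substitute for outer functions (Theorem \ref{outer}). Given a suitable size function $\beta$, we construct finitely many closed forms, bounded by $C\beta$, whose products with closed $\cH^p$ forms sum to exactly the weighted space $\cH^p(\beta^{-p})$.

The direct estimates all come from the pointwise inequality
\begin{equation}\label{pw}
\M(F\cdot G)\leq C\,M_s(\M F\,\M G).
\end{equation}
Here $\M$ is the grand maximal operator, $M$ is the Hardy-Littlewood operator and $M_sm:=(M(m^s))^{1/s}$. Since $M_s$ acts on the product, it need only be bounded on the target space. Moreover, \eqref{pw} yields every div-curl lemma that holds in rearrangement invariant spaces (Theorem \ref{ri}).

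The authors of \cite{BFG} also ask whether Hardy spaces of closed forms interpolate with bounded closed forms. Theorem \ref{interp} gives a positive answer for the real method, in their whole range $s<p\leq1$. Related results for $p\geq1$ are in \cite{DS,Bou,Sch}. The complex method is known to fail for Sobolev spaces at this endpoint \cite{Cu}.

The tools are classical. Extension to the upper half-space was applied to Jacobians in \cite{BN,LS}, and grand maximal functions to products in \cite{Mi,ART}. The treatment of a single atom in Section 5 follows the idea of \cite{BFGK}. The new point is that finitely many second factors serve for all atoms. Their construction is related to Semmes's maps with gradient of prescribed size \cite{Se}. We do not determine the least number of terms, nor the range of the product when $G$ is restricted to $BMO$.

Section 2 collects facts on Hardy spaces. Section 3 deals with closed forms and interpolation, and Section 4 with direct estimates. Outer forms are built in Section 5, and Theorem \ref{intro} is proved in Section 6.

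Balls are open. We write $\langle u\rangle_B$ for the mean of $u$ on $B$, and $u^*$ for the decreasing rearrangement. The constants $C$ and $c$ are positive and may vary. The notation $A\sim B$ stands for $cA\leq B\leq CA$.

\section{Some facts about weighted Hardy spaces}

Fix a large integer $K$. For a ball $B$ of radius $r$, call $\varphi\in C_c^\infty(B)$ \emph{adapted to $B$} if $|\partial^\alpha\varphi|\leq r^{-n-|\alpha|}$ for $|\alpha|\leq K$. For a tempered distribution $f$, put
\[
[f]_B:=\sup\{|\langle f,\varphi\rangle|:\varphi\text{ adapted to }B\},\qquad \M f(x):=\sup_{B\ni x}[f]_B .
\]
For a function space $X$, set $\|f\|_{\cH^X}:=\|\M f\|_X$. The choices $X=L^p$ and $X=L^p(w)$ give $\cH^p$ and $\cH^p(w)$. Similarly, $\|h\|_{\cH^{\log}}$ is the infimum of those $\lambda>0$ for which $\int\vartheta(x,\M h/\lambda)\,dx\leq1$. The operator $M$ is the uncentered one.

We use the following known results. Their constants depend on a weight only through its Muckenhoupt characteristic.

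\begin{enumerate}
\item[(a)] If $s<p<\infty$ and $w\in A_{p/s}$, then $M_s$ is bounded on $L^p(w)$. This is Muckenhoupt's theorem.
\item[(b)] If $0<p\leq1$ and $w\in A_\infty$, each $h\in\cH^p(w)$ is the sum, in the sense of distributions, of bounded functions $a_k$ of mean zero supported in balls $B_k$, with $\sum_k\|a_k\|_\infty^p\,w(B_k)\leq C\|h\|^p_{\cH^p(w)}$. See \cite[Chapter VIII]{ST}.
\item[(c)] If $1<t<\infty$ and $a\in L^t(B)$ has mean zero, then $a=\dv v$ with $v\in W_0^{1,t}(B,\bR^n)$ and $\|\nabla v\|_t\leq C\|a\|_t$. See \cite{Bo}.
\item[(d)] If $u\in L^1$, then $\langle(Mu)^{1/2}\rangle_B\leq C\inf_B(Mu)^{1/2}$ for all balls $B$. See \cite{CR}.
\end{enumerate}

If an integrable function $a$ has mean zero and vanishes outside $B$, the definition gives
\begin{equation}\label{atom}
\M a\leq CMa,\qquad \M a\leq C2^{-j(n+1)}\langle|a|\rangle_B\quad\text{outside }2^jB,\ j\geq1 .
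\end{equation}
In particular, $\|a\|_{\cH^p}\leq C|B|^{1/p}\langle|a|^t\rangle_B^{1/t}$ for $s<p\leq1<t$.

The exponent $s$ enters through the next lemma, a case of the embedding for Carleson measures of order greater than one \cite{AB}. For $m\geq0$, put $m^\flat(y,t):=\inf_{B(y,t)}m$. This function is upper semicontinuous.

\begin{lem}\label{tent}
For every measurable $m\geq0$ and every open set $E$,
\[
\iint_{\{(y,t):\,B(y,t)\subset E\}}m^\flat(y,t)\,dy\,dt\leq C\Big(\int_Em^s\Big)^{1/s}.
\]
\end{lem}

\begin{proof}
Let $I=\int_Em^s$ and $E_\lambda=E\cap\{m>\lambda\}$. If $B(y,t)\subset E$ and $m^\flat(y,t)>\lambda$, then $y\in E_\lambda$ and $t\leq C|E_\lambda|^{1/n}$. Also $|E_\lambda|^{1/n}\leq\lambda^{s-1}I^{1/n}$, by Chebyshev's inequality. So the integral is at most
\[
C\int_0^\infty|E_\lambda|^{1+1/n}d\lambda\leq CI^{1/n}\int_0^\infty\lambda^{s-1}|E_\lambda|\,d\lambda\leq CI^{1/s}.\qedhere
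\]
\end{proof}

\section{Hardy spaces of closed forms}

For a differential form $f$, we let $[f]_B$ be the maximum over its coefficients. The subscript $d$ indicates closed forms. We identify $n$-forms with scalars by means of $\vol=dx_1\wedge\dots\wedge dx_n$. Curl free fields correspond to closed $1$-forms and divergence free fields to closed $(n-1)$-forms.

Fix $\rho\in C_c^\infty(B(0,1))$ of integral $1$. Write $\rho_t=t^{-n}\rho(\cdot/t)$ and $f_t=f*\rho_t$.

\begin{lem}\label{homotopy}
Let $f$ be a closed form of positive degree. There are forms $u_t(y)$, smooth in $(y,t)$, such that $\partial_tf_t=du_t$ and
\[
|f_t(y)|+|u_t(y)|\leq C\min\big([f]_{B(y,t)},[f]_{B(y,3t)}\big).
\]
\end{lem}

\begin{proof}
Let $\sigma^j(x)=-x_j\rho(x)$, so that $\partial_t\rho_t=\sum_j\partial_j(\sigma^j_t)$. By Cartan's formula, $\partial_j=d\,\iota_j$ on closed forms, where $\iota_j$ is contraction with the $j$-th basis vector. Take $u_t=\sum_j\iota_j(f*\sigma^j_t)$. The kernels $\rho_t(y-\cdot)$ and $\sigma_t^j(y-\cdot)$ are adapted to both balls, up to a constant.
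\end{proof}

This gives a Calder\'on-Zygmund decomposition within closed forms.

\begin{lem}\label{CZ}
Let $s<p\leq1$, and let $f$ be closed, of positive degree, with $\M f\in L^p+L^\infty$. Let $\lambda>0$ be such that $\Omega=\{\M f>\lambda\}$ has finite measure. Then $f=g+b$, with $g$ and $b$ closed and
\[
\|g\|_\infty\leq C\lambda,\qquad\|b\|_{\cH^p}^p\leq C\int_\Omega(\M f)^p .
\]
\end{lem}

\begin{proof}
Let $\delta(y)=\frac12\dist(y,\Omega^c)$ and $U_\varepsilon(y)=\int_\varepsilon^{\delta(y)+\varepsilon}u_t(y)\,dt$. For $\varepsilon>0$ this form is locally Lipschitz, and
\[
f_\varepsilon+dU_\varepsilon=f_{\delta+\varepsilon}+d\delta\wedge u_{\delta+\varepsilon}.
\]
The ball $B(y,3(\delta(y)+\varepsilon))$ meets $\Omega^c$, so the right side is bounded by $C\lambda$. We have $|u_t(y)|\leq C(\M f)^\flat(y,t)$. By Lemma \ref{tent}, $u$ is integrable on bounded parts of the half-space. Hence $U_\varepsilon\to U_0$ in $L^1_{loc}$, and $g:=f+dU_0$ is closed and bounded by $C\lambda$.

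Let $b=-dU_0$. On $\Omega$, we have $\M b\leq\M f+C\lambda\leq C\M f$.

To estimate $\M b$ outside $\Omega$, let $W$ run over the Whitney cubes of $\Omega$, with centers $x_W$. The sets $W^*=\bigcup_{y\in W}B(y,\delta(y))$ lie in $\Omega$, have bounded overlap and satisfy $|W^*|\leq C|W|$. Put $\mu_W=\int_{W^*}(\M f)^p$. By Lemma \ref{tent} and H\"older's inequality,
\[
\int_W|U_0|\leq C|W|^{\frac1s-\frac1p}\mu_W^{1/p}.
\]
A ball that contains $x\notin\Omega$ and meets $W$ has radius at least $c|x-x_W|$. Integration by parts then gives
\[
\M b(x)\leq C\sum_W|x-x_W|^{-n-1}\int_W|U_0|.
\]
Since $p>s$, the integral of $|x-x_W|^{-p(n+1)}$ over $\Omega^c$ is at most $C|W|^{1-p/s}$. Since $p\leq1$, we conclude that $\int_{\Omega^c}(\M b)^p\leq C\sum_W\mu_W$.
\end{proof}

\begin{thm}\label{interp}
Let $s<p\leq1$. For closed forms of any positive degree, Peetre's functional satisfies
\[
\mathcal K(t,f;\cH^p_d,L^\infty_d)\sim\Big(\int_0^{t^p}(\M f)^*(\tau)^p\,d\tau\Big)^{1/p}.
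\]
Hence $(\cH^p_d,L^\infty_d)_{\theta,a}=\cH_d^{L^{r,a}}$ for $0<\theta<1$, $0<a\leq\infty$ and $r=p/(1-\theta)$.
\end{thm}

\begin{proof}
The right side is equivalent to $\mathcal K(t,\M f;L^p,L^\infty)$. So the lower bound follows from the sublinearity of $\M$. For the upper bound, apply Lemma \ref{CZ} with $\lambda=(\M f)^*(t^p)$. The last assertion follows from $(L^p,L^\infty)_{\theta,a}=L^{r,a}$.
\end{proof}

\section{Estimates for wedge products}

We prove a slightly stronger form of \eqref{pw}, in which both factors are tested on the same ball. Put
\[
\M(f,g)(x):=\sup_{B\ni x}\,[f]_B[g]_B\leq\M f(x)\,\M g(x).
\]

\begin{thm}\label{pointwise}
Let $f$ and $g$ be closed forms of positive degrees, with $\M(f,g)\in L^s_{loc}$. Then $f_t\wedge g_t$ converges in the sense of distributions as $t\to0$. The limit $f\wedge g$ is closed, does not depend on $\rho$, and satisfies
\[
\M(f\wedge g)\leq C\,M_s\big(\M(f,g)\big).
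\]
\end{thm}

\begin{proof}
Let $m=\M(f,g)$, and let $\ell$ be the degree of $f$. Lemma \ref{homotopy} gives $u_t$ for $f$ and $v_t$ for $g$. Then
\[
\partial_t(f_t\wedge g_t)=dw_t,\qquad w_t:=u_t\wedge g_t+(-1)^\ell f_t\wedge v_t ,
\]
and $|w_t(y)|+|f_t\wedge g_t|(y)\leq Cm^\flat(y,t)$. Let $\varphi$ be adapted to a ball $B$ of radius $r$. For $0<\varepsilon<r$ we have, coefficient by coefficient,
\[
\int\varphi\,f_\varepsilon\wedge g_\varepsilon=\int\varphi\,f_r\wedge g_r-\int_\varepsilon^r\!\!\int\varphi\,dw_t\,dt .
\]
The first term is bounded by $C\langle m^s\rangle_{2B}^{1/s}$. For the second one, integration by parts and Lemma \ref{tent} give
\[
\int_0^r\Big|\int\varphi\,dw_t\Big|\,dt\leq Cr^{-n-1}\int_0^r\!\!\int_Bm^\flat\,dy\,dt\leq C\langle m^s\rangle_{2B}^{1/s}.
\]
This proves the convergence and the inequality. The limit is closed because each $f_t\wedge g_t$ is.

Two mollifiers differ by the divergence of a field in $C_c^\infty(B(0,1))$. By the argument of Lemma \ref{homotopy}, the two corresponding products differ by $t\,dw'_t$ with $|w'_t|\leq Cm^\flat(\cdot,t)$. Since $m^\flat$ decreases in $t$,
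\[
t\int_Bm^\flat(y,t)\,dy\leq\int_0^t\!\!\int_Bm^\flat(y,\tau)\,dy\,d\tau\longrightarrow0 .\qedhere
\]
\end{proof}

This product is the pointwise one when $f$ and $g$ lie locally in dual Lebesgue spaces. For $f\in\cH^1$ and $g\in BMO$, it is the product defined by duality in \cite{BIJZ}. Indeed, $f_t\to f$ in $\cH^1$, and $\varphi g_t\to\varphi g$ weak$^*$ in $BMO$.

We now show that \eqref{pw} is sharp. By a \emph{rearrangement invariant space} we mean a quasi-Banach one on $\bR^n$ with the Fatou property. From now on, $1\leq\ell\leq n-1$, and $f$ and $g$ have degrees $\ell$ and $n-\ell$.

\begin{thm}\label{ri}
Let $X,Y,Z$ be rearrangement invariant spaces, and let $K$ be large in terms of $X$ and $Y$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\|f\wedge g\|_{\cH^Z}\leq C\|f\|_{\cH^X}\|g\|_{\cH^Y}$ for all closed $f,g\in C_c^\infty$.
\item[(ii)] $\|M_s(\alpha\beta)\|_Z\leq C\|\alpha\|_X\|\beta\|_Y$ for all $\alpha,\beta\geq0$.
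\end{enumerate}
When they hold, the inequality in {\rm (i)} is valid on all of $\cH^X_d\times\cH^Y_d$.
\end{thm}

For example, the critical target $Z=L^{s,\infty}$ is admissible exactly when $X\cdot Y\subset L^s$.

\begin{proof}
By Theorem \ref{pointwise}, we need only show that (i) implies (ii).

Doubling a distribution function amounts to adding two disjoint copies. So there is $\kappa$ such that, in each of the three spaces and for $T\geq1$,
\begin{equation}\label{dil}
|\{\alpha'>\lambda\}|\leq T|\{\alpha>\lambda\}|\ \text{ for all }\lambda\quad\Longrightarrow\quad\|\alpha'\|\leq CT^\kappa\|\alpha\|.
\end{equation}
There is also $C_0$ such that $\|\sum_{i\geq0}\alpha_i\|\leq\sum_iC_0^{i+1}\|\alpha_i\|$.

Take a nonzero $V\in C_c^\infty(B(0,1))$ with vanishing moments up to order $K$, and let $U=\partial_2V$. Put
\[
f^0=dU\wedge dx_3\wedge\dots\wedge dx_{\ell+1},\qquad g^0=dV\wedge dx_{\ell+2}\wedge\dots\wedge dx_n .
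\]
Taylor's formula gives $\M f^0+\M g^0\leq C(1+|x|)^{-n-K}$. On the other hand,
\[
\int x_1\,f^0\wedge g^0=\pm\int(\partial_2V)^2\neq0 .
\]

Given $\alpha$ and $\beta$, let $a_k=\alpha^*(2^{kn})$ and $b_k=\beta^*(2^{kn})$. Fix a finite set $I\subset\bZ$ and $R>0$. Choose points $x_k$, $k\in I$, very far apart, and set
\[
f=\sum_{k\in I}a_kf^0\big(2^{-k}(x-x_k)\big),\qquad g=\sum_{k\in I}b_kg^0\big(2^{-k}(x-x_k)\big).
\]
Then $\M f\leq C\sum_{i\geq0}2^{-i(n+K)}\alpha_i$, where $\alpha_i=\sum_ka_k\mathbf 1_{B(x_k,2^{k+i})}$.

If $a_k>\lambda$, then $2^{kn}\leq|\{\alpha>\lambda\}|$. So \eqref{dil} gives $\|\alpha_i\|_X\leq C2^{in\kappa}\|\alpha\|_X$ as long as the balls are disjoint. For larger $i$, the same bound holds with a constant depending on $I$. When $K$ is large, those terms form the tail of a convergent series, which is small if the points are far enough apart. Thus $\|f\|_{\cH^X}\leq C\|\alpha\|_X$, and likewise $\|g\|_{\cH^Y}\leq C\|\beta\|_Y$.

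Let $|x-x_k|<R$ and $r=2(2^k+|x-x_k|)$. Test $f\wedge g$ against a function adapted to $B(x_k,r)$ that equals $cr^{-n-1}(y-x_k)_1$ on $B(x_k,r/2)$. Only the $k$-th term contributes, and we get
\[
\M(f\wedge g)(x)\geq c\,a_kb_k\big(1+2^{-k}|x-x_k|\big)^{-n-1}.
\]
Let $I$ and $R$ increase, and apply the Fatou property to the rearrangements of these minorants. By (i), we obtain a function $\zeta$ with $\|\zeta\|_Z\leq C\|\alpha\|_X\|\beta\|_Y$ and
\[
|\{\zeta>c\lambda\}|\geq c\sum_{k:\,a_kb_k>\lambda}2^{kn}(a_kb_k/\lambda)^s .
\]
Finally, $(\alpha\beta)^*(t)\leq a_kb_k$ for $t\geq2^{kn+1}$. The weak type inequality for $M$ therefore gives
\[
|\{M_s(\alpha\beta)>C\lambda\}|\leq C\lambda^{-s}\int_{\{\alpha\beta>\lambda\}}(\alpha\beta)^s\leq C|\{\zeta>c\lambda\}|,
\]
and (ii) follows from \eqref{dil}.
\end{proof}

\section{Outer forms}

In this section $s<p\leq1$, $q<\infty$ and $\frac1p+\frac1q<\frac1s$. Note that $q>n\geq2$. Let $\beta_0>0$ be lower semicontinuous and locally integrable, with
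\begin{equation}\label{A1}
\langle\beta_0^q\rangle_B^{1/q}\leq A\inf_B\beta_0\qquad\text{for all balls }B .
\end{equation}
Up to equivalence, this says that $\beta_0^q\in A_1$. Put $L(x)=\log(e+|x|)$, and let $\beta$ be either $\beta_0$ or $\beta_0+L$. The second choice is needed for the behavior of $\cH^{\log}$ at infinity. Constants may depend on $n,p,q,K$ and $A$.

\begin{thm}\label{outer}
\begin{enumerate}
\item[(i)] If $g$ is closed and $|g|\leq\beta$, then $\|f\wedge g\|_{\cH^p(\beta^{-p})}\leq C\|f\|_{\cH^p}$ for all $f\in\cH^p_d$.
\item[(ii)] There are $N=2n(n+2)$ closed forms $g_\nu$, with $|g_\nu|\leq C\beta$, such that every $h\in\cH^p(\beta^{-p})$ can be written as
\[
h=\sum_{\nu=1}^Nf_\nu\wedge g_\nu,\qquad f_\nu\in\cH^p_d,\quad\|f_\nu\|_{\cH^p}\leq C\|h\|_{\cH^p(\beta^{-p})}.
\]
\item[(iii)] Under condition \eqref{middle}, one can take $N=1$.
\end{enumerate}
\end{thm}

We begin with the means of $\beta$. For $B=B(x,r)$, let $R_B=e+|x|+r$. If $B$ contains a point $y$ with $e+|y|\leq R_B^{1/2}$, then $2r\geq R_B-R_B^{1/2}$. It follows that
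\begin{equation}\label{small}
|\{y\in B:e+|y|\leq R_B^{1/2}\}|\leq CR_B^{-n/2}|B|.
\end{equation}
Thus $L\leq\log R_B$ on $B$, and $\langle L^{-t}\rangle_B^{1/t}\leq C_t/\log R_B$ for $0<t<\infty$. Together with \eqref{A1}, this gives
\begin{equation}\label{means}
\langle\beta^q\rangle_B^{1/q}\leq C\langle\beta\rangle_B,\qquad\langle\beta^{-t}\rangle_B^{1/t}\leq C_t\langle\beta\rangle_B^{-1}.
\end{equation}
Let $w=\beta^{-p}$. By \eqref{means}, $w\in A_{1+p/q}\subset A_{p/s}$, and
\begin{equation}\label{w}
w(B)\sim|B|\,\langle\beta\rangle_B^{-p},\qquad w(2^jB)\leq C2^{jn(1+p/q)}w(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{outer}\,(i)]
By \eqref{means} and Jensen's inequality, $[g]_B\leq C\langle\beta\rangle_B\leq C\langle\beta^s\rangle_B^{1/s}$. Also $[f]_B\leq\inf_B\M f$. Hence $\M(f,g)\leq CM_s(\beta\M f)$. Theorem \ref{pointwise} and two applications of (a) give
\[
\|\M(f\wedge g)\|_{L^p(w)}\leq C\|\beta\M f\|_{L^p(w)}=C\|f\|_{\cH^p}.\qedhere
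\]
\end{proof}

The construction of the forms $g_\nu$ rests on two lemmas. The first uses the shifted dyadic grids of Mei and Conde \cite{Me,Co}.

\begin{lem}\label{grids}
Let $\Omega$ be open and $1\leq j\leq n$. There are closed $1$-forms $\gamma^\Omega_0,\dots,\gamma^\Omega_n$ with $|\gamma_i^\Omega|\leq C_n\mathbf 1_\Omega$ and the following property: if $B$ is a ball with $C_nB\subset\Omega$, then one of them equals $dx_j$ on $B$.
\end{lem}

\begin{proof}
If $\Omega=\bR^n$, take them all equal to $dx_j$. Otherwise let $P=2n+1$. For $0\leq i\leq n$ and $k\in\bZ$, let $m_{i,k}$ be the residue of $2^{-k}i$ modulo $P$. The $i$-th grid consists of the cubes
\[
2^k\big([0,1)^n+z+P^{-1}m_{i,k}(1,\dots,1)\big),\qquad z\in\bZ^n,\ k\in\bZ .
\]
Each grid is nested, because $2m_{i,k+1}\equiv m_{i,k}$.

For fixed $k$, the residues $m_{i,k}$ are distinct. So each coordinate of a point $x$ is at distance less than $2^k/(2P)$ from the faces of generation $k$ for at most one grid. In at least one grid, therefore, $x$ is at distance at least $2^k/(2P)$ from the boundaries of all cubes of side $2^k$ or more.

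In each grid, partition $\Omega$ into the maximal cubes $W$ with $\diam W\leq\dist(W,\Omega^c)$. For $x\in W$, we have $\diam W\leq\dist(x,\Omega^c)\leq4\diam W$. The $n+1$ such cubes containing $x$ thus have sides $l(W)$ within a factor $4$ of each other. By the previous paragraph, one of them satisfies $\dist(x,\partial W)\geq l(W)/(8P)$.

Let $\chi_W$ be a smooth cut-off supported in the interior of $W$, equal to $1$ at distance at least $l(W)/(16P)$ from $\partial W$, with $|\nabla\chi_W|\leq C/l(W)$. Define
\[
\gamma_i^\Omega=\sum_Wd\big(\chi_W\,(x-x_W)_j\big),
\]
where $W$ runs over the cubes chosen in the $i$-th grid and $x_W$ is the center of $W$. The terms are uniformly bounded and have disjoint supports. So the sum converges in $L^1_{loc}$ and is closed. The stated property follows by taking for $x$ the center of $B$.
\end{proof}

Fix $\tau$ with $1<\tau<q/2$.

\begin{lem}\label{key}
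Let $\varepsilon>0$ and $1\leq j\leq n$. There are $2(n+2)$ closed $1$-forms $\gamma$, with $|\gamma|\leq C\beta$, such that for every ball $B$ one of them satisfies
\begin{equation}\label{approx}
\big\langle|b^{-1}\gamma-dx_j|^\tau\big\rangle_B^{1/\tau}\leq\varepsilon\quad\text{for some number }b\geq c_\varepsilon\langle\beta\rangle_B .
\end{equation}
\end{lem}

\begin{proof}
Let $T\geq2$ be large, and put $\Omega_k=\{\beta_0>T^k\}$ for $k\in\bZ$. The first $2(n+1)$ forms are
\[
\sum_{k\text{ even}}T^k\gamma_i^{\Omega_k}\quad\text{and}\quad\sum_{k\text{ odd}}T^k\gamma_i^{\Omega_k},\qquad0\leq i\leq n .
\]
These series are dominated by $C\beta_0$, so their sums are closed.

Given $B$, let $k$ be the largest integer with $C_nB\subset\Omega_k$, and let $b=T^k$. By maximality and \eqref{A1}, $\langle\beta_0^q\rangle_B^{1/q}\leq CTb$. Choose $i$ with $\gamma_i^{\Omega_k}=dx_j$ on $B$, and let $\gamma$ be the sum containing this term. On $B$,
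\[
|b^{-1}\gamma-dx_j|\leq CT^{-2}+Cb^{-1}\beta_0\mathbf 1_{\{\beta_0>T^2b\}}.
\]
The $\tau$-th power of the last term has mean at most
\[
CT^{-2(q-\tau)}b^{-q}\langle\beta_0^q\rangle_B\leq CT^{2\tau-q}.
\]
For large $T$ this gives the inequality in \eqref{approx}, with $b\geq cT^{-1}\langle\beta_0\rangle_B$. If $\beta=\beta_0$, we take the last two forms to be zero and are done.

Suppose that $\beta=\beta_0+L$. Let $\chi$ be smooth, equal to $0$ for $|x|\leq1$ and to $1$ for $|x|\geq2$. Put $r_k=\exp(T^k)$. Let $\eta_k=d(\chi(x/r_k)x_j)$ for $k\geq0$, and $\eta_k=dx_j$ for $k<0$. The last two forms are the sums of $T^k\eta_k$ over even $k$ and over odd $k$. They are closed and bounded by $CL$.

Given $B$, let $k$ be the least integer with $T^{k+2}\geq\log R_B$, and let $b=T^k$. The forms $\eta_l$ with $l\geq k+2$ vanish on $B$. Those with $l\leq k-2$ contribute at most $CT^{-2}b$. If $k<0$, then $\eta_k=dx_j$. If $k\geq0$, then $R_B>e^T$ and $r_k<R_B^{1/T}$. In that case \eqref{small} shows, for large $T$, that $\eta_k=dx_j$ outside a proportion $Ce^{-T}$ of $B$.

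So the inequality in \eqref{approx} also holds for one of these two forms, with $b\geq T^{-2}\log R_B$. Since $\langle\beta\rangle_B\leq\langle\beta_0\rangle_B+\log R_B$, the larger of the two values of $b$ is suitable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outer}\,(ii)]
We read coordinate indices modulo $n$. The number $\varepsilon$ is chosen below. For $1\leq i\leq n$, let $\gamma_{(i,m)}$, $1\leq m\leq2(n+2)$, be the forms of Lemma \ref{key} for $j=i+1$.

For each label $\nu=(i,m)$, split $\{1,\dots,n\}\setminus\{i,i+1\}$ into a set $I_\nu$ of size $\ell-1$ and a set $J_\nu$ of size $n-\ell-1$. Any splitting will do. Put $\omega_\nu=\pm dx_{I_\nu}$ and $g_\nu=\gamma_\nu\wedge dx_{J_\nu}$, with the sign chosen so that
\begin{equation}\label{alg}
dx_k\wedge\omega_\nu\wedge dx_{i+1}\wedge dx_{J_\nu}=\delta_{ki}\,\vol .
\end{equation}

\emph{One atom.} Let $a$ be bounded, of mean zero and supported in a ball $B$. Fix $1<\tau_0<\tau$, and define $t$ by $\frac1{\tau_0}=\frac1\tau+\frac1t$. Write $a=\dv v$ by (c), and extend $v$ by zero.

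For each $i$, choose $\nu=\nu(i)=(i,m)$ and $b_i$ as in \eqref{approx}. Put $\phi_i=b_i^{-1}dv_i$. By \eqref{atom} and \eqref{w},
\begin{equation}\label{phi}
\|\phi_i\|^p_{\cH^p}\leq Cb_i^{-p}|B|\,\|a\|_\infty^p\leq C_\varepsilon\|a\|_\infty^p\,w(B).
\end{equation}
By \eqref{alg}, we have $\sum_i\phi_i\wedge\omega_{\nu(i)}\wedge g_{\nu(i)}=a+a'$, where
\[
a'=\sum_idv_i\wedge\omega_{\nu(i)}\wedge\big(b_i^{-1}\gamma_{\nu(i)}-dx_{i+1}\big)\wedge dx_{J_{\nu(i)}}.
\]
The error $a'$ vanishes outside $B$. It has mean zero, since $v_i\in W_0^{1,t}(B)$ and the other factors are closed. H\"older's inequality gives $\langle|a'|^{\tau_0}\rangle_B^{1/\tau_0}\leq C\varepsilon\|a\|_\infty$.

By \eqref{atom}, \eqref{means} and the boundedness of $M$ on $L^{\tau_0}$,
\[
\int_{2B}(\M a')^pw\leq C|B|\,\big\langle\beta^{-1}Ma'\big\rangle_{2B}^p\leq C\varepsilon^p\|a\|_\infty^p\,w(B).
\]
By \eqref{atom} and \eqref{w}, the integral outside $2B$ is at most
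\[
C\varepsilon^p\|a\|_\infty^p\,w(B)\sum_{j\geq1}2^{-jp(n+1)}2^{jn(1+p/q)}.
\]
This series converges because $\frac1p+\frac1q<\frac1s$. Therefore
\begin{equation}\label{err}
\|a'\|^p_{\cH^p(w)}\leq C\varepsilon^p\|a\|_\infty^p\,w(B),
\end{equation}
with $C$ independent of $\varepsilon$.

\emph{Summation.} Decompose $h$ by (b), and apply the construction to each atom. For each $\nu$, add all the $1$-forms with label $\nu$. By \eqref{phi} and the $p$-triangle inequality, their sum $\Phi_\nu$ converges in $\cH^p_d$, and $\|\Phi_\nu\|_{\cH^p}\leq C_\varepsilon\|h\|_{\cH^p(w)}$. By part (i), multiplication by $g_\nu$ commutes with this sum. So \eqref{err} gives
\[
h=\sum_\nu\Phi_\nu\wedge\omega_\nu\wedge g_\nu+h',\qquad\|h'\|_{\cH^p(w)}\leq C\varepsilon\|h\|_{\cH^p(w)}.
\]
Fix $\varepsilon$ with $C\varepsilon\leq\frac12$. The forms $g_\nu$ do not depend on $h$, so we may repeat the argument on $h'$ and sum the resulting geometric series. This gives the required identity, with $f_\nu=\Psi_\nu\wedge\omega_\nu$ for closed $1$-forms $\Psi_\nu\in\cH^p$.
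\end{proof}

\begin{proof}[Proof of Theorem \ref{outer}\,(iii)]
We claim that the splittings can be chosen so that $I_\nu\cap J_\mu\neq\emptyset$ whenever $\nu\neq\mu$. Choose them one after another. There are $\binom{n-2}{\ell-1}$ candidates for $(I_\nu,J_\nu)$.

For an earlier label $\mu$, at most $\binom{\ell+1}2$ candidates have $I_\nu\cap J_\mu=\emptyset$, and at most $\binom{n-\ell+1}2$ have $I_\mu\cap J_\nu=\emptyset$. These two numbers add up to at most $n(n+1)/2$. So fewer than $n^2(n+1)(n+2)$ candidates are excluded, and \eqref{middle} proves the claim.

Now $\omega_\nu\wedge dx_{J_\mu}=0$ for $\nu\neq\mu$. Hence $(f_\nu)_t\wedge(g_\mu)_t=0$ for all $t$, and $f_\nu\wedge g_\mu=0$. We conclude that $h=\big(\sum_\nu f_\nu\big)\wedge\big(\sum_\nu g_\nu\big)$.
\end{proof}

\section{Exponential estimates}

For $u\geq0$ with $\|u\|_1\leq1$, put
\[
\beta_u:=L+\log(e+Mu).
\]
These functions are admissible in Section 5 for $p=1$ and $q=2n$, with $A$ depending only on $n$. Indeed, $\Theta(v)=(\log(e^q+v))^q$ is concave and increasing, and $\Theta((Mu)^{1/2})\sim(\log(e+Mu))^q$. So \eqref{A1} follows from (d) and Jensen's inequality.

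The next lemma describes both $\Exp$ and $\cH^{\log}$ in terms of them.

\begin{lem}\label{union}
\begin{enumerate}
\item[(i)] We have $\|\beta_u\|_{\Exp}\leq C$. If $\|g\|_{\Exp}\leq1$, then $|g|\leq(n+1)\beta_u$ for some $u$.
\item[(ii)] We have $\|h\|_{\cH^{\log}}\leq C\|h\|_{\cH^1(1/\beta_u)}$. If $\|h\|_{\cH^{\log}}\leq1$, then $\|h\|_{\cH^1(1/\beta_u)}\leq2$ for some $u$.
\end{enumerate}
\end{lem}

\begin{proof}
The measure $(e+|x|)^{-n-3/4}dx$ is finite and smaller than Lebesgue measure. So the weak type inequality for $M$ gives
\begin{equation}\label{expint}
\int e^{\beta_u/4}(e+|x|)^{-n-1}dx\leq C .
\end{equation}
This proves the first part of (i). For the second, take $u=(e^{|g|}-1)(e+|x|)^{-n-1}$ and use $u\leq Mu$.

For (ii), put $D=L+\log(e+\M h)$, so that $\vartheta(x,\M h)=\M h/D$. We always have $\M h\leq e^{(n+2)D}(e+|x|)^{-n-1}$. Separating the cases $\beta_u\leq4(n+2)D$ and $\beta_u>4(n+2)D$, we find
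\[
\vartheta(x,\M h)\leq4(n+2)\frac{\M h}{\beta_u}+e^{\beta_u/4}(e+|x|)^{-n-1}.
\]
The first part of (ii) follows from \eqref{expint}, since $\vartheta(x,\delta t)\leq C\delta^{1/2}\vartheta(x,t)$ for $\delta\leq1$.

Conversely, if $\|h\|_{\cH^{\log}}\leq1$, take $u=\M h/D$. Then
\[
\log(e+\M h)\leq\log(e+u)+\log D\leq\log(e+u)+D/2 .
\]
Hence $D\leq2\beta_u$, that is, $\M h/\beta_u\leq2u$.
\end{proof}

We can now state the main theorem for forms. Theorem \ref{intro} is the case $\ell=1$.

\begin{thm}\label{main}
Let $1\leq\ell\leq n-1$.
\begin{enumerate}
\item[(i)] For $f\in\cH^1_d$ of degree $\ell$ and $g\in\Exp_d$ of degree $n-\ell$,
\[
\|f\wedge g\|_{\cH^{\log}}\leq C\|f\|_{\cH^1}\|g\|_{\Exp}.
\]
\item[(ii)] If $g$ is locally integrable and $\|f\wedge g\|_{\cH^{\log}}\leq\|f\|_{\cH^1}$ for all closed $f\in C_c^\infty$, then $\|g\|_{\Exp}\leq C$.
\item[(iii)] Every $h\in\cH^{\log}$ is a sum of $N$ products $f_\nu\wedge g_\nu$ as in {\rm (i)}, with
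\[
\sum_\nu\|f_\nu\|_{\cH^1}\|g_\nu\|_{\Exp}\sim\|h\|_{\cH^{\log}}.
\]
Here $N=2n(n+2)$ in general, and $N=1$ under condition \eqref{middle}.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), normalize $g$ and choose $u$ by Lemma \ref{union}\,(i). Then apply Theorem \ref{outer}\,(i) with $\beta=\beta_u$, followed by Lemma \ref{union}\,(ii).

For (iii), normalize $h$ and choose $u$ by Lemma \ref{union}\,(ii). Theorem \ref{outer} gives the factorization, with $\|f_\nu\|_{\cH^1}\leq C$ and $|g_\nu|\leq C\beta_u$. By Lemma \ref{union}\,(i), $\|g_\nu\|_{\Exp}\leq C$. The reverse inequality follows from (i), since $N$ is fixed.

It remains to prove (ii). Fix a coefficient $g_J$, a unit cube $Q$ centered at $z\in\bZ^n$ and $\lambda>0$. Suppose that $E=\{x\in Q:|g_J(x)|>\lambda\}$ has positive measure. By the density and Vitali theorems, there are finitely many disjoint cubes $Q_k\subset Q$, covering at least half of $E$, such that $E$ fills at least half of each $Q_k$ and of each $\frac12Q_k$.

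Let $\{i_1,\dots,i_\ell\}$ be the complement of $J$. Let $\chi_k\in C_c^\infty(Q_k)$ be standard cut-offs equal to $1$ on $\frac12Q_k$, and let $z_k$ be the center of $Q_k$. Put
\[
f=\sum_kd\big(\chi_k\,(x-z_k)_{i_1}\big)\wedge dx_{i_2}\wedge\dots\wedge dx_{i_\ell}.
\]
By \eqref{atom}, $\|f\|_{\cH^1}\leq C|E|$. Also $\M(f\wedge g)\geq c|f\wedge g|>c\lambda$ on a subset of $Q$ of measure at least $c|E|$. The hypothesis therefore gives
\[
\lambda\leq C\big(L(z)+\log(e+\lambda/|E|)\big).
\]
So there is a constant $C_1$ such that $|E|\leq e^{-\lambda/C_1}$ whenever $\lambda\geq C_1L(z)$. It follows that
\[
\int_Qe^{|g_J|/(2C_1)}\,dx\leq C(e+|z|)^{1/2}.
\]
Multiply by $(e+|z|)^{-n-1}$ and sum over $z\in\bZ^n$. The series converges, and we obtain $\|g_J\|_{\Exp}\leq C$.
\end{proof}

\begin{thebibliography}{BFGK}

\bibitem[AB]{AB} E. Amar and A. Bonami, \emph{Mesures de Carleson d'ordre $\alpha$ et solutions au bord de l'\'equation $\bar\partial$}, Bull. Soc. Math. France 107 (1979).

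\bibitem[ART]{ART} P. Auscher, E. Russ and P. Tchamitchian, \emph{Hardy Sobolev spaces on strongly Lipschitz domains of $\bR^n$}, J. Funct. Anal. 218 (2005).

\bibitem[Bo]{Bo} M. E. Bogovski\u\i, \emph{Solution of the first boundary value problem for an equation of continuity of an incompressible medium}, Dokl. Akad. Nauk SSSR 248 (1979).

\bibitem[BFG]{BFG} A. Bonami, J. Feuto and S. Grellier, \emph{Endpoint for the div-curl lemma in Hardy spaces}, arXiv:0811.2044.

\bibitem[BFGK]{BFGK} A. Bonami, J. Feuto, S. Grellier and L. D. Ky, \emph{Atomic decomposition and weak factorization in generalized Hardy spaces of closed forms}, arXiv:1601.03856.

\bibitem[BGK]{BGK} A. Bonami, S. Grellier and L. D. Ky, \emph{Paraproducts and products of functions in $BMO(\bR^n)$ and $H^1(\bR^n)$ through wavelets}, arXiv:1103.1822.

\bibitem[BIJZ]{BIJZ} A. Bonami, T. Iwaniec, P. Jones and M. Zinsmeister, \emph{On the product of functions in $BMO$ and $H^1$}, Ann. Inst. Fourier 57 (2007).

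\bibitem[BK]{BK} A. Bonami and L. D. Ky, \emph{Factorization of some Hardy type spaces of holomorphic functions}, arXiv:1406.5438.

\bibitem[Bou]{Bou} J. Bourgain, \emph{Some consequences of Pisier's approach to interpolation}, Israel J. Math. 77 (1992).

\bibitem[BN]{BN} H. Brezis and H.-M. Nguyen, \emph{The Jacobian determinant revisited}, Invent. Math. 185 (2011).

\bibitem[CLMS]{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993).

\bibitem[CR]{CR} R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980).

\bibitem[Co]{Co} J. M. Conde, \emph{A note on dyadic coverings and nondoubling Calder\'on-Zygmund theory}, J. Math. Anal. Appl. 397 (2013).

\bibitem[Cu]{Cu} E. Curc\u a, \emph{On the interpolation of the spaces $W^{l,1}(\bR^d)$ and $W^{r,\infty}(\bR^d)$}, Rev. Mat. Iberoam. 40 (2024).

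\bibitem[DS]{DS} R. DeVore and K. Scherer, \emph{Interpolation of linear operators on Sobolev spaces}, Ann. of Math. 109 (1979).

\bibitem[LS]{LS} E. Lenzmann and A. Schikorra, \emph{Sharp commutator estimates via harmonic extensions}, Nonlinear Anal. 193 (2020).

\bibitem[Me]{Me} T. Mei, \emph{BMO is the intersection of two translates of dyadic BMO}, C. R. Math. Acad. Sci. Paris 336 (2003).

\bibitem[Mi]{Mi} A. Miyachi, \emph{Hardy space estimate for the product of singular integrals}, Canad. J. Math. 52 (2000).

\bibitem[Sch]{Sch} S. Schiffer, \emph{$L^\infty$-truncation of closed differential forms}, Calc. Var. Partial Differential Equations 61 (2022).

\bibitem[Se]{Se} S. Semmes, \emph{Bi-Lipschitz mappings and strong $A_\infty$ weights}, Ann. Acad. Sci. Fenn. Ser. A I Math. 18 (1993).

\bibitem[ST]{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer, 1989.

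\bibitem[ZF]{ZF} Z. Zhuang and C. Fang, \emph{Optimal bilinear decomposition of $H^\varphi(\bR^n)\times\mathrm{BMO}_\varphi(\bR^n)$ with critical upper type index $I(\varphi)=1$}, arXiv:2612.12744.

\end{thebibliography}
\end{document}
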